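\documentclass[11pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\title{Logarithmic Full-Chord Buffon Discrepancy by Elementary Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Korsky proved that a convex body with piecewise $C^2$ boundary contains unions of full chords of total length $L$ and Buffon discrepancy $O((\log L)^{3/2})$, and that in the disk such unions have discrepancy at least a constant times $\log L$. We give a short, self-contained proof of the upper bound, using only a one-line rounding formula and Crofton's formula for a segment. It gives $O(\log L)$ and needs no regularity of the boundary. A direct application of Hal\'asz's method gives the matching lower bound in every convex body.
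\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is compact and convex and has nonempty interior. Its \emph{full chords} are its nonempty intersections with lines. For a finite union $S$ of full chords, put $L(S)=\cH^1(S)$. Almost every line $\ell$ meets $S$ in finitely many points, one for each chord that it crosses, and the \emph{Buffon discrepancy} of $S$ is
\[
  \disc_\Omega(S):=\operatorname*{ess\,sup}_{\ell}
  \left|\#(\ell\cap S)-\frac{2L(S)}{\pi|\Omega|}\cdot\cH^1(\ell\cap\Omega)\right|.
\]

\medskip\noindent
This quantity was introduced, for more general one-dimensional sets, by Steinerberger~\cite{Steinerberger}, who obtained the bound $O(L^{1/3})$ from grids of parallel lines. Korsky lowered this to $O(L^{1/5}(\log L)^{2/5})$ by shifting the grids at random~\cite{KorskyShift}, and then to $O((\log L)^{3/2})$ when $\partial\Omega$ is finite piecewise $C^2$~\cite{Korsky}. The latter paper also proves a logarithmic lower bound in the disk and suggests that the upper bound might be lowered to $O(\log L)$. The following statements contain Theorems~1.1 and~1.2 of~\cite{Korsky}, respectively.

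\begin{theorem}[Upper bound]\label{thm:upper}
For every $\Omega$ there is $C_\Omega<\infty$ such that, for all sufficiently large $L$, some finite union $S$ of full chords has $L(S)=L$ and
\[
  \disc_\Omega(S)\le C_\Omega\log L .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $\Omega$ there is $c_\Omega>0$ such that each finite union $S$ of full chords with $L(S)$ sufficiently large has
\[
  \disc_\Omega(S)\ge c_\Omega\log L(S).
\]
\end{theorem}

\noindent
We keep two ideas from~\cite{Korsky}. A chord is recorded by its pair of endpoints, which turns crossing counts into rectangle counts; and the exact length is reached by aiming slightly low and adding a few chords. The rest of the upper bound is simplified in three ways.
\begin{enumerate}
\item In~\cite{Korsky} the endpoint pairs come from the theorem of Aistleitner, Bilyk and Nikolov~\cite{ABN}, which rests on Nikolov's bound for Tusn\'ady's problem and hence on a vector-balancing theorem of Banaszczyk. Here they come from repeated use of the explicit formula~\eqref{eq:formula}.
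\item The pairs need not lie in the support of the measure being approximated. Those that do not define full chords are thrown away, and the rectangle estimate itself shows that this is harmless.
\item The total length is found by integrating the crossing estimate over all lines. This replaces the Koksma--Hlawka inequality and the study of the Hardy--Krause variation of chord length, which is where~\cite{Korsky} needs a piecewise $C^2$ boundary.
\end{enumerate}

\begin{remark}
That every planar measure can be approximated on rectangles with logarithmic error is a recent theorem of Maga~\cite{Maga}. He halves the row intervals of a doubly stochastic matrix recursively, modifying the matrix until it becomes a permutation matrix. Proposition~\ref{prop:points} is a version of his result and also proceeds by halving, so we claim no novelty for its statement. We prove it in full, with each halving step given in closed form. The formula is modelled on McShane's extension formula for Lipschitz functions~\cite{McShane}. The method of Section~\ref{sec:lower} is Hal\'asz's~\cite{Halasz}.
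\end{remark}

\section{The Discrepancy Input}

For real functions on $\{0,\dots,n\}$, write $f\preceq g$ if $g-f$ is nondecreasing, and put $\osc f=\max f-\min f$.

\begin{lemma}[Rounding between two roundings]\label{lem:round}
Let $U\preceq V\preceq W$ be real-valued and let $A\preceq B$ be integer-valued, with $\osc(A-U)\le D$ and $\osc(B-W)\le D$. Then there is an integer-valued $C$ with
\[
  A\preceq C\preceq B,\qquad \osc(C-V)\le D+1 .
\]
\end{lemma}

\begin{proof}
Take $C=\lfloor\varphi\rfloor$, where
\begin{equation}\label{eq:formula}
  \varphi(k)=\max_{0\le m\le n}\Bigl(V(m)+\min\bigl\{A(k)-A(m),\ B(k)-B(m)\bigr\}\Bigr).
\end{equation}
The functions $f$ with $A\preceq f\preceq B$ include $A$ and $B$. They are closed under adding constants, under pointwise minima and maxima, and, since $A$ and $B$ are integer-valued, under taking integer parts. Hence $A\preceq C\preceq B$.

The term $m=k$ shows that $\varphi(k)\ge V(k)$. On the other hand, $U\preceq V\preceq W$ gives
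\[
\begin{aligned}
  A(k)-A(m)&\le U(k)-U(m)+D\le V(k)-V(m)+D &&\text{if } m\le k,\\
  B(k)-B(m)&\le W(k)-W(m)+D\le V(k)-V(m)+D &&\text{if } m\ge k.
\end{aligned}
\]
So $\varphi(k)\le V(k)+D$, and therefore $-1<C-V\le D$.
\end{proof}

\begin{proposition}[Points for an arbitrary measure]\label{prop:points}
Let $h\ge0$ be an integer. Let $\nu$ be a Borel measure on $[0,1)^2$ that has total mass in $(0,2^h]$ and vanishes on every horizontal and vertical line. Then there is a finite set $P\subset[0,1)^2$, whose $2\#P$ coordinates are all different, such that
\[
  |\#(P\cap R)-\nu(R)|\le 2h+6
\]
for every product $R$ of two subintervals of $[0,1)$.
\end{proposition}

\begin{proof}
Let $n=2^h$. Choose $0=x_0<\dots<x_n=1$ and $0=y_0<\dots<y_n=1$ cutting the square into $n$ vertical strips of equal mass and $n$ horizontal strips of equal mass. Each strip has mass at most $1$. The functions
\[
  F_j(k)=\nu\bigl([0,x_k)\times[0,y_j)\bigr)
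\]
satisfy $0=F_0\preceq F_1\preceq\dots\preceq F_n$.

Start with $G_0=0$ and $G_n=\lfloor F_n\rfloor$, so that $G_0\preceq G_n$ and $\osc(G_j-F_j)\le1$ for $j=0,n$. In each of $h$ rounds, use Lemma~\ref{lem:round} to define $G_j$ at the midpoint $j$ of every two consecutive indices already treated. A round increases the bound on the oscillation by $1$. We end with integer-valued functions
\[
  G_0\preceq G_1\preceq\dots\preceq G_n,\qquad \osc(G_j-F_j)\le h+1 .
\]
Thus $(G_j-G_{j-1})(k)-(G_j-G_{j-1})(k-1)$ is a nonnegative integer. Place that many points in the cell $[x_{k-1},x_k)\times[y_{j-1},y_j)$, using no coordinate twice.

Write $e_j=G_j-F_j$. For a grid rectangle $R=[x_a,x_b)\times[y_i,y_j)$, telescoping gives
\[
  |\#(P\cap R)-\nu(R)|=\bigl|\bigl(e_j(b)-e_j(a)\bigr)-\bigl(e_i(b)-e_i(a)\bigr)\bigr|\le2h+2 .
\]
Any other rectangle lies between two grid rectangles, the smaller possibly empty, whose difference is covered by four strips. This adds at most $4$ to the error.
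\end{proof}

\section{Endpoint-Pair Space}

Give the lines $\{z:z\cdot(\cos\theta,\sin\theta)=p\}$, with $0\le\theta<\pi$ and $p\in\R$, the measure $d\lambda=dp\,d\theta$. Integrating first in $p$ shows that, for any segment $\sigma$,
\begin{equation}\label{eq:crofton}
  \lambda\{\ell:\ell\cap\sigma\ne\varnothing\}=2\cH^1(\sigma),
  \qquad
  \int\cH^1(\ell\cap\Omega)\,d\lambda(\ell)=\pi|\Omega| .
\end{equation}
The lines through a given point form a null set, as do the supporting lines of $\Omega$. Let $\Lambda<\infty$ be the measure of the set of lines meeting $\Omega$.

\begin{proposition}[Chords with prescribed intensity]\label{prop:chords}
Let $t>0$, and let $h\ge0$ be an integer with $t\Lambda\le2^h$. Then there is a finite union $S_0$ of full chords such that, for almost every line $\ell$,
\begin{equation}\label{eq:cross}
  \bigl|\#(\ell\cap S_0)-2t\,\cH^1(\ell\cap\Omega)\bigr|\le 32(h+3).
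\end{equation}
\end{proposition}

\begin{proof}
Identify $\partial\Omega$ with $[0,1)$ by going once around it. A line through the interior of $\Omega$ has exactly two boundary points $x<y$. Let $\nu$ be the image of $t\lambda$ under the map that sends such a line to $(x,y)$. It has mass $t\Lambda$ and vanishes on horizontal and vertical lines, so Proposition~\ref{prop:points} supplies a set $P$. A boundary arc consists of at most two subintervals of $[0,1)$. Hence, for any two arcs $I,J$,
\begin{equation}\label{eq:arcs}
  \bigl|\#(P\cap(I\times J))-\nu(I\times J)\bigr|\le\Delta:=8(h+3).
\end{equation}
For each $(x,y)\in P$, draw the segment joining the boundary points $x$ and $y$. No two of these segments share an endpoint. Each either meets the interior of $\Omega$, and is then a full chord, or lies in $\partial\Omega$. Discard those of the second kind, and let $S_0$ be the union of the others.

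\medskip\noindent
It suffices to consider a line $\ell$ that meets the interior of $\Omega$ and avoids the endpoints of all drawn segments. It divides $\partial\Omega$ into complementary arcs $I$ and $J$. A segment with endpoints $x,y\in\partial\Omega\setminus\ell$ meets $\ell$ exactly when $(x,y)$ belongs to
\[
  X=(I\times J)\cup(J\times I).
\]
In particular $\nu(X)=2t\,\cH^1(\ell\cap\Omega)$, by \eqref{eq:crofton} with $\sigma=\ell\cap\Omega$. By \eqref{eq:arcs}, the number of drawn segments meeting $\ell$ is within $2\Delta$ of this value.

\medskip\noindent
A discarded segment meeting $\ell$ has one of the two points of $\ell\cap\partial\Omega$ in its relative interior. Fix a supporting line $T$ at such a point. Every segment in $\Omega$ with that point in its relative interior lies in the boundary arc $K=T\cap\Omega$. No line through the interior has two points in $K$, so $\nu(K\times K)=0$, and \eqref{eq:arcs} shows that at most $\Delta$ drawn segments lie in $K$. Thus $\ell$ meets at most $2\Delta$ discarded segments, and the total error is at most $4\Delta$.
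\end{proof}

\section{The Logarithmic Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\diam(\Omega)$, and for large $L$ put
\[
  h=\left\lceil\log_2\frac{L\Lambda}{\pi|\Omega|}\right\rceil,\qquad
  E=32(h+3),\qquad
  t=\frac{L-E\Lambda/2}{\pi|\Omega|}.
\]
Then $E=O(\log L)$ and $0<t\Lambda\le2^h$. Take $S_0$ from Proposition~\ref{prop:chords}. Integrating \eqref{eq:cross} over the lines that meet $\Omega$ and using \eqref{eq:crofton}, we get
\[
  \bigl|2L(S_0)-2t\pi|\Omega|\bigr|\le E\Lambda .
\]
By the choice of $t$, the missing length $\delta=L-L(S_0)$ lies in $[0,E\Lambda]$.

\medskip\noindent
All but countably many directions are parallel neither to a chord of $S_0$ nor to a segment of $\partial\Omega$. In such a direction, chord length is a continuous function of the offset, defined on an interval of length at most $d$. It vanishes at the ends and has integral $|\Omega|$, so it takes every value in $(0,|\Omega|/d\,]$. Choose $m=\lceil\delta d/|\Omega|\rceil$ different such directions and add to $S_0$ one full chord of length $\delta/m$ in each; if $\delta=0$, add nothing. The resulting set $S$ has length exactly $L$.

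\medskip\noindent
The new chords change almost every crossing count by at most $m$, and the coefficient $2L/(\pi|\Omega|)$ exceeds $2t$ by $E\Lambda/(\pi|\Omega|)$. So \eqref{eq:cross} gives
\[
  \disc_\Omega(S)\le E+m+\frac{E\Lambda d}{\pi|\Omega|}
  \le E+1+\frac{2E\Lambda d}{|\Omega|}\le C_\Omega\log L. \qedhere
\]
\end{proof}

\section{The Lower Bound}\label{sec:lower}

This section is independent of the upper bound. In~\cite{Korsky} the disk is handled by localizing Schmidt's theorem~\cite{Schmidt}. We instead apply Hal\'asz's Riesz product directly to the crossing error.

\medskip\noindent
Put the origin in the interior of $\Omega$. Over a short interval $[0,\eta]$, the boundary consists of the graphs of two Lipschitz functions $u<v$. For $x,y\in[0,\eta]$, let $\ell_{xy}$ be the line through $p(x)=(x,u(x))$ and $q(y)=(y,v(y))$. It meets the interior of $\Omega$, and its chord has length $w(x,y)=|p(x)-q(y)|$. With $H=v(y)-u(x)$, we have almost everywhere
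\[
  -\partial_y\partial_x w=\frac{\bigl(H-(y-x)u'(x)\bigr)\bigl(H-(y-x)v'(y)\bigr)}{w^3}.
\]
If $\eta$ is small, then $w$ and both factors in the numerator lie between positive constants. Dilations preserve discrepancy and multiply length by a constant, so we may then rescale to $\eta=1$. Thus there are positive constants $w_0,a,b$, depending only on $\Omega$, with
\begin{equation}\label{eq:mixed}
  w\ge w_0,\qquad a\le-\partial_y\partial_xw\le b\qquad\text{a.e.\ on }[0,1]^2 .
\end{equation}

\medskip\noindent
Fix a finite union $S$ of full chords, and put $L=L(S)$, $t=L/(\pi|\Omega|)$ and
\[
  \Phi(x,y)=\#(\ell_{xy}\cap S)-2t\,w(x,y).
\]
Here we count chords met, which changes nothing for almost every line. Apart from finitely many values of $x$ and of $y$, the line $\ell_{xy}$ avoids all endpoints of chords of $S$. The crossing error is continuous in line space near such a line, so $|\Phi|\le\disc_\Omega(S)$ almost everywhere.

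Call a rectangle $R=I\times J\subset[0,1]^2$, with $I$ and $J$ open intervals, \emph{empty} if no chord of $S$ has one endpoint in $p(I)$ and the other in $q(J)$. Its Haar function $\chi_R$ equals $1$ on the lower left and upper right quarters of $R$, equals $-1$ on the other two quarters, and vanishes outside $R$.

\begin{lemma}[Empty rectangles]\label{lem:empty}
If $R$ is empty, then
\[
  \frac{at}{8}|R|^2\le\int\Phi\chi_R\le\frac{bt}{8}|R|^2 .
\]
\end{lemma}

\begin{proof}
As $x$ or $y$ varies, whether $\ell_{xy}$ crosses a given chord can change only when $p(x)$ or $q(y)$ passes an endpoint of that chord. Each chord of $S$ has no endpoint on at least one of the arcs $p(I)$, $q(J)$. Its contribution to $\#(\ell_{xy}\cap S)$ is therefore, almost everywhere on $R$, a function of one variable, and is orthogonal to $\chi_R$. Hence $\int\Phi\chi_R=-2t\int w\chi_R$. If the lower left quarter $R'$ of $R$ has sides $\alpha$ and $\beta$, then
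\[
  \int w\chi_R=\int_{R'}\bigl(w(x+\alpha,y+\beta)-w(x+\alpha,y)-w(x,y+\beta)+w(x,y)\bigr)\,dx\,dy .
\]
Since $w$ is Lipschitz, and $\partial_xw$ is Lipschitz in $y$ for almost every $x$, the integrand is the integral of $\partial_y\partial_xw$ over a translate of $R'$. Now use \eqref{eq:mixed} and $|R'|=|R|/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\lceil\log_2(2L/w_0)\rceil$ and $\tau=t2^{-n}$, so that $\tau\ge w_0/(4\pi|\Omega|)$. For $0\le k\le n$, let $r_k$ be the sum of $\chi_R$ over the empty dyadic rectangles of size $2^{-k}\times2^{k-n}$. At most $L/w_0\le2^{n-1}$ chords of $S$ join the two graphs, so at least half of the $2^n$ rectangles of this size are empty. Lemma~\ref{lem:empty} gives
\[
  \int\Phi r_k\ge\frac{a\tau}{16}.
\]
Next let $k_1<\dots<k_s$ with $s\ge2$, and put $j=k_s-k_1$. On each of the $2^{n+j}$ dyadic rectangles $R$ of size $2^{-k_s}\times2^{k_1-n}$, the product $r_{k_1}\cdots r_{k_s}$ is either $0$ or $\pm\chi_R$. Indeed, only $r_{k_s}$ can change sign horizontally within $R$, and only $r_{k_1}$ can do so vertically. If the product is nonzero on $R$, then $R$ lies in an empty rectangle and is itself empty. Hence the product has mean zero, and Lemma~\ref{lem:empty} gives
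\[
  \left|\int\Phi\,r_{k_1}\cdots r_{k_s}\right|\le\frac{b\tau}{8}\,2^{-j}.
\]

\medskip\noindent
Set $\gamma=a/(8b)\le1/8$ and $\Psi=\prod_{k=0}^n(1+\gamma r_k)-1$. The function $\Psi+1$ is nonnegative with mean $1$, so $\int|\Psi|\le2$. In the expansion of $\Psi$, the coefficients of the terms with given $k_1$ and given $j\ge1$ add up to $\gamma^2(1+\gamma)^{j-1}$. Since $\sum_{j\ge1}(1+\gamma)^{j-1}2^{-j}=1/(1-\gamma)$, we obtain
\[
  2\disc_\Omega(S)\ge\int\Phi\Psi
  \ge(n+1)\,\tau\left(\frac{a\gamma}{16}-\frac{b\gamma^2}{8(1-\gamma)}\right)
  \ge\frac{a\gamma\tau}{32}\,(n+1).
\]
The right side is at least $c_\Omega\log L$ for large $L$.
\end{proof}

\section{Further Comments}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the least discrepancy of a union of full chords of length $L$ has order $\log L$ in every convex body. The construction is deterministic. Since $\Lambda\le\pi\diam(\Omega)$, the constant $C_\Omega$ may be taken to be an absolute multiple of $\diam(\Omega)^2/|\Omega|$.

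\medskip\noindent
The exponent $3/2$ in~\cite{Korsky} is inherited from Tusn\'ady's colouring problem in the plane, where Wei~\cite{Wei} has shown it to be optimal. A colouring selects among points fixed in advance, whereas Lemma~\ref{lem:round} may put a point in a cell of measure zero. For chords, the only cost of this freedom is the discarding step in Proposition~\ref{prop:chords}.

\medskip\noindent
Our arguments do not address the question, raised in~\cite{Korsky}, of whether sets other than unions of full chords can have bounded discrepancy in every convex body, as they can in the disk~\cite{Steinerberger}.

\end{document}
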